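\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Zi}{\mathbb{Z}[i]}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Low-lying Fundamental Geodesics]{Low-lying Fundamental Geodesics in the
Picard Manifold by Elementary Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McKeon proved that a compact subset of $\SL(\Zi)\backslash\HH$ can contain an
abundance of closed geodesics of fundamental discriminant. We give a short
elementary proof of this theorem. We write down a large free semigroup of
low-lying matrices and show that a positive proportion of its words have
square-free discriminant. The argument rests on the divisor bound and the
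Cauchy--Schwarz inequality. It needs no transfer operators, expander graphs,
automorphic forms or exponential sums.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{From the Modular Surface to the Picard Manifold}\

By Duke's theorem \cite{Duke}, the closed geodesics of a large fundamental
discriminant, taken together, spread out evenly over the modular surface.
Einsiedler, Lindenstrauss, Michel and Venkatesh \cite{ELMV} asked if a single
compact set can nevertheless hold infinitely many of these geodesics. Bourgain
and Kontorovich \cite{BK} proved that it can, with a strong quantitative bound,
and McKeon \cite{McK} proved the analogous theorem for the Picard manifold
$\SL(\Zi)\backslash\HH$.

The proof in \cite{McK}, the only one we know of, combines a Markov coding by
complex continued fractions, renewal theory, uniform bounds for congruence
transfer operators, an automorphic spectral gap, Kloosterman sums and the
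fundamental lemma of the sieve. Here we prove the same theorem without these
tools.

\subsection{The Main Theorem}\

Let $\Gamma=\SL(\Zi)$ act on the upper half space $\HH$. A loxodromic
$g\in\Gamma$ translates along an axis $A_g$, whose image in
$\Gamma\backslash\HH$ is a closed geodesic. The \emph{discriminant} of $g$ is
$$D_g=(\tr g)^2-4,$$
and $g$ is \emph{primitive} if it is not of the form $\pm h^m$ with
$h\in\Gamma$ and $m\ge2$. As in \cite{McK}, $C_D$ is the set of closed
geodesics of primitive loxodromic elements with $D_g=D$. A discriminant, that
is, a Gaussian integer which is a square modulo $4$, is \emph{fundamental} if
it is not the square of a non-unit times another discriminant. In particular,
square-free discriminants are fundamental.

\begin{theorem}[McKeon]\label{main}
Let $\epsilon>0$. There are a compact set $Y\subset\Gamma\backslash\HH$ and a
set $\mathcal D$ of fundamental discriminants, both depending on $\epsilon$,
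for which
\begin{equation}\label{many}
\#\{D\in\mathcal D:|D|<X\}\gg_\epsilon X^{1-\epsilon}\qquad(X\to\infty)
\end{equation}
and every $D\in\mathcal D$ satisfies
\begin{equation}\label{low}
\#\{\gamma\in C_D:\gamma\subset Y\}>|C_D|^{1-\epsilon}.
\end{equation}
\end{theorem}

In \cite{McK} the size of $D$ in \eqref{many} is written $\mathrm N(D)$ and
called the norm. It has to be read as $|D|$, which is how the concluding count
of that paper uses it. Indeed, for $\epsilon<1$ condition \eqref{low} forces
$D=t^2-4$ for some $t\in\Zi$, and only $O(X)$ such $D$ have $|D|<X$. In terms
of the field norm $|D|^2$, the exponent in \eqref{many} becomes
$1/2-\epsilon$, as in \cite{BK}, and $1/2$ cannot be exceeded.

\subsection{Strategy of the Proof}\

Write $\|g\|$ for the operator norm and $B_T=\{g\in\Gamma:\|g\|\le T\}$. This
ball has roughly $T^4$ elements.

\subsubsection{A Free Semigroup}\

We need only produce many low-lying geodesics, so we make no attempt to encode
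all of them. For $S\subset\Gamma$, let $S^n$ denote the set of products of $n$
elements of $S$, which we call words of length $n$.

\begin{theorem}\label{semigroup}
Let $0<\eta\le1/16$. There are $L\ge50$, a set $S\subset B_L$ with
$|S|\ge L^{4-\eta}$, and a compact set $Y\subset\Gamma\backslash\HH$ such that
for all $n\ge1$:
\begin{enumerate}
\item[(a)] $|S^n|=|S|^n$;
\item[(b)] each $g\in S^n$ has an eigenvalue of modulus at least $9$, and its
closed geodesic lies in $Y$;
\item[(c)] at most $O_\eta(n)$ elements of $S^n$ have a given trace and a given
closed geodesic.
\end{enumerate}
\end{theorem}

\subsubsection{One Scale for Each Prime}\

Let $S$ be the set built in Section~\ref{words}, and let $\PP_n$ be the uniform
probability on $S^n$. The letter $p$ always denotes a Gaussian prime, taken up
to units. The key estimate is the following.

\begin{theorem}\label{tail}
For all $n\ge1$ and all $p$, we have
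$\PP_n(p^2\mid D_g)\ll_\eta|p|^{-3}$.
\end{theorem}

Like \cite{BK} and \cite{McK}, we bound a count over the semigroup by the same
count over $\Gamma$. Done for whole words, this loses a power of $L^{\eta n}$,
which is fatal when $p$ is small compared to $L^n$. Small moduli are where those
papers use expansion. Our observation is that it is enough to make the
comparison for the first $O(\log|p|)$ letters, since multiplying by further
independent letters cannot concentrate a distribution modulo $p^2$. The loss is
then $|p|^{O(\eta)}$, against an expected probability of about $|p|^{-4}$.

A square-free sieve can afford this loss. It asks only for a summable upper
bound and for equidistribution to each \emph{fixed} modulus, with no rate. Write
$\SL(q)=\SL(\Zi/(q))$, and let $\beta(p)$ be the proportion of $x\in\SL(p^2)$
with $(\tr x)^2=4$.

\begin{theorem}\label{sieve}
We have
$$\lim_{n\to\infty}\PP_n(D_g\text{ is square-free})=\prod_p(1-\beta(p))>0.$$
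\end{theorem}

Theorem~\ref{main} follows from this by the pigeonhole principle.

\subsubsection{Borrowed Ideas}\

The reduction to square-free $D_g$, the treatment of very large primes through
the multiplicity of a trace, and the final pigeonhole argument all come from
\cite{BK} and \cite{McK}. Lemma~\ref{count} is the congruence count of Sarnak
and Xue \cite{SX}, which Gamburd \cite{Gam} applied to thin groups of large
dimension. Theorem~\ref{semigroup} is a ping-pong construction, and extracting
a tree of nearly full growth from one shell of an orbit is familiar from
Bishop and Jones \cite{BJ}. For norm balls in the full lattice
$\SL(\mathbb Z)$, Maucourant \cite{Mau} obtained Euler products like the one in
Theorem~\ref{sieve} by means of the uniform spectral gap. We do not assume any
result of these papers.

\subsubsection{Conventions}\

Implied constants may depend on $\eta$ and $S$, and on an arbitrary $\kappa>0$
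where it appears. They never depend on $n,p,q,t,D$ or $T$. We use freely the
divisor bound: a nonzero $m\in\Zi$ has $O(|m|^\kappa)$ divisors. For
$g\in\SL(\mathbb C)$, the entries of $g$ have modulus at most $\|g\|$, and
$$\|g^{-1}\|=\|g\|,\qquad \dist(j,gj)=2\log\|g\|,$$
where $j\in\HH$ is the point at height $1$ above the origin.

\section{Closed Geodesics and Quadratic Forms}

The endpoints of the axis of
$g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ are the roots
$x/y$ of the form $cx^2+(d-a)xy-by^2$, whose discriminant is $D_g$. Forms
equivalent under $\Gamma$ give the same closed geodesic. So $|C_D|$ is at most
the number of classes of forms over $\Zi$ with discriminant $D$.

\begin{lemma}\label{class}
If $D\in\Zi$ is not a square, there are $O(|D|^{1+\kappa})$ classes of forms of
discriminant $D$. In particular $|C_D|\ll|D|^{1+\kappa}$.
\end{lemma}

\begin{proof}
In a given class choose $Ax^2+Bxy+Cy^2$ with $|A|$ minimal. Then $A\ne0$,
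because $D$ is not a square. A substitution $x\mapsto x+my$ changes $B$ by
$2Am$, so we may assume $|B|\le\sqrt2|A|$. Minimality gives $|C|\ge|A|$, and
therefore
$$|D|\ge4|AC|-|B|^2\ge2|A|^2\ge|B|^2.$$
This leaves $O(|D|)$ choices of $B$. For each, the equation $4AC=B^2-D\neq0$
has $O(|D|^\kappa)$ solutions.
\end{proof}

\begin{lemma}\label{prim}
Suppose that $g\in\Gamma$ has an eigenvalue of modulus $\Lambda\ge9$ and that
$D_g$ is square-free. Then $D_g$ is not a square and $g$ is primitive.
\end{lemma}

\begin{proof}
Since $|D_g|\ge(\Lambda-1)^2>1$, the first claim is clear. Suppose that
$g=\pm h^m$ with $m\ge2$, and let $\lambda$ be the eigenvalue of $h$ with
$|\lambda|^m=\Lambda$. Then $D_g=u^2D_h$, where
$u=(\lambda^m-\lambda^{-m})/(\lambda-\lambda^{-1})$ is an integer polynomial in
$\tr h$, and so lies in $\Zi$. But $|u|\ge(\Lambda-1)/(2\sqrt\Lambda)>1$, a
contradiction.
\end{proof}

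\section{A Free Semigroup of Low-lying Matrices}\label{words}

In this section we prove Theorem~\ref{semigroup}.

\subsection{The Alphabet}\

Let $H\ge1$. For every reduced fraction $a/c\in\mathbb Q(i)$ with
$$H\le|c|\le2H,\qquad30H\le|a|\le31H,$$
choose one matrix
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ with
$|d|\le|c|$, as the Euclidean algorithm allows. Let $S$ consist of these
matrices and the three further matrices
$$s_x=\begin{pmatrix}x&-1\\1&0\end{pmatrix},\qquad x\in\{11,\ 12,\ 11+i\},$$
which will be used in Section~\ref{small}. Every element of $S$ satisfies
\begin{equation}\label{letter}
|c|\ge1,\qquad|a/c|\ge11,\qquad|d/c|\le1.
\end{equation}
Since $|b|=|ad-1|/|c|\le32H$, we have $S\subset B_L$ with $L=50H$.

By M\"obius inversion, the proportion of coprime pairs among all $(a,c)$ in the
ranges above tends to $1/\zeta_{\mathbb Q(i)}(2)$ as $H\to\infty$. Each
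fraction comes from four such pairs. So $|S|/H^4$ tends to a positive limit,
and we fix $H$ so large that $|S|\ge L^{4-\eta}$.

\subsection{Ping-Pong}\

Consider the disjoint closed discs
$$V=\{|z|\ge10\}\cup\{\infty\},\qquad W=\{|z|\le2\}$$
of the Riemann sphere. For $s\in S$ we have
$$s(z)=\frac ac-\frac1{c^2(z+d/c)},\qquad
s^{-1}(z)=-\frac dc-\frac1{c^2(z-a/c)}.$$
By \eqref{letter}, $s(V)$ lies in the closed disc of radius $1/(9|c|^2)$ about
$a/c$, and
\begin{equation}\label{pp}
s(V)\subset V\cap\mathbb C,\qquad s^{-1}(W)\subset W,\qquad
|s'|\le1/81\ \text{ on }V\cap\mathbb C.
\end{equation}

The sets $s(V)$, $s\in S$, are pairwise disjoint. Indeed, two distinct
fractions with $H\le|c|\le2H$ are at least $1/(4H^2)$ apart, while their discs
have radius at most $1/(9H^2)$. The centers $11$, $12$ and $11+i$ are at
distance at least $1$ from all other centers, and no radius exceeds $1/9$.

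If $g=s_1\cdots s_n$ is a word, then $g(\infty)\in s_1(V)$. Hence $g$
determines $s_1$, and inductively all of its letters. This proves (a).

By \eqref{pp} and Brouwer's theorem, $g$ has one fixed point in
$V\cap\mathbb C$ and another in $W$. At the first we have $|g'|\le1/81$, so $g$
is loxodromic with an eigenvalue of modulus at least $9$. As $V\times W$ is
compact, there is an absolute constant $r$ such that every geodesic from $W$ to
$V$ comes within $r$ of $j$. Thus \emph{the axis of every word comes within $r$
of $j$.}

\subsection{The Closed Geodesic of a Word}\

Let $g=s_1\cdots s_n$ and $g_k=s_1\cdots s_k$, with $g_0=I$. The cyclic shift
$g_k^{-1}gg_k$ is again a word, and its axis is $g_k^{-1}A_g$. So for
$0\le k<n$ there is a point $x_k\in A_g$ within $r$ of $g_kj$. Put $x_n=gx_0$,
which is within $r$ of $g_nj$.

The segments $[x_k,x_{k+1}]$ have length at most $2r+2\log L$. They cover
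$[x_0,gx_0]$, whose translates by powers of $g$ cover $A_g$. With
$\rho=3r+2\log L$, we conclude that
\begin{equation}\label{track}
\text{each point of $A_g$ is within $\rho$ of some }g^mg_kj,\qquad
m\in\mathbb Z,\ 0\le k<n.
\end{equation}
This proves (b), with $Y$ the image of the closed ball of radius $\rho$
about $j$.

Now let $\tilde g\in S^n$ have the same closed geodesic as $g$, so that
$A_{\tilde g}=hA_g$ for some $h\in\Gamma$. Some point of $hA_g$ is within $r$
of $j$. By \eqref{track}, there are $m$ and $k$ for which $f=hg^mg_k$ belongs
to the finite set
$$F=\{f\in\Gamma:\dist(j,fj)\le r+\rho\}.$$
Then $A_{\tilde g}=fg_k^{-1}A_g$, which leaves at most $n|F|$ possible axes. A
loxodromic matrix is determined up to inversion by its axis and trace, and (c)
follows. \qed

\section{Counting Matrices with Congruence Conditions}

The three counts in this section do not involve the semigroup. In the first
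two, $q\in\Zi$ is nonzero and $T\ge|q|^2$.

\begin{lemma}\label{count}
For every $t\in\Zi$,
\begin{align}
\#\{g\in B_T:g\equiv I\bmod q,\ \tr g=t\}&\ll T^{2+\kappa}|q|^{-2},
\label{trace}\\
\#\{g\in B_T:g\equiv I\bmod q\}&\ll T^{4+\kappa}|q|^{-6}.\label{ball}
\end{align}
\end{lemma}

\begin{proof}
Write $g=\left(\begin{smallmatrix}a&b\\c&t-a\end{smallmatrix}\right)$, so that
$bc=a(t-a)-1$. There are $O(T^2/|q|^2)$ choices of $a$. When $a(t-a)\ne1$, the
divisor bound leaves $O(T^\kappa)$ choices of $(b,c)$. For the at most two
other values of $a$, we have $bc=0$ and there are $O(T^2/|q|^2)$ choices of
$(b,c)$. This proves \eqref{trace}.

If $g\equiv I\bmod q$, then $2-\tr g=\det(g-I)$ is divisible by $q^2$. So only
$O(T^2/|q|^4)$ traces occur, and \eqref{ball} follows.
\end{proof}

\begin{lemma}\label{pairs}
The number of pairs $(g,\tilde g)\in B_T\times B_T$ with
$g\equiv\tilde g\bmod q$ is $O(T^{8+\kappa}|q|^{-6})$.
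\end{lemma}

\begin{proof}
Put $h=g^{-1}\tilde g$. We must sum
$$\nu(h)=\#\{g\in B_T:gh\in B_T\}$$
over those $h\in B_{T^2}$ with $h\equiv I\bmod q$. We claim that
\begin{equation}\label{fiber}
\nu(h)\le\#B_{2T^2/\|h\|}.
\end{equation}
Let $\sigma=\|h\|$, write $h=k_1\operatorname{diag}(\sigma,\sigma^{-1})k_2$
with $k_1,k_2\in \mathrm{SU}(2)$, and set
$M=k_1\operatorname{diag}(\sigma^{1/2},\sigma^{-1/2})$. If $g$ and $gh$ lie in
$B_T$, the first column of $gk_1$ has length at most $T/\sigma$ and the second
has length at most $T$. Both columns of $gM$ then have length at most
$T\sigma^{-1/2}$, so $\|gM\|^2\le2T^2/\sigma$. Any two such matrices $g,g_*$
therefore satisfy
$$\|gg_*^{-1}\|=\|(gM)(g_*M)^{-1}\|\le2T^2/\sigma.$$
Fixing $g_*$ gives \eqref{fiber}.

We now apply \eqref{ball} with the moduli $1$ and $q$. Since $\nu(h)\le\#B_T$,
the terms with $\|h\|\le T$ contribute $O(T^{8+2\kappa}|q|^{-6})$. For
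$T\le R\le T^2$, by \eqref{fiber} the terms with $R<\|h\|\le2R$ contribute
$$\ll(T^2/R)^{4+\kappa}\,R^{4+\kappa}|q|^{-6}=T^{8+2\kappa}|q|^{-6}.$$
Sum over the $O(\log2T)$ values $R=T,2T,4T,\dots$ and rename $\kappa$.
\end{proof}

\begin{lemma}\label{local}
At most $6|p|^8$ elements of $\SL(p^2)$ have trace $\pm2$.
\end{lemma}

\begin{proof}
The ring $\Zi/(p^2)$ has $|p|^4$ elements. A matrix of trace $2$ has $d=2-a$
and $bc=-(a-1)^2$. If $b$ is a unit, then $(a,b)$ determines the matrix, which
gives at most $|p|^8$ matrices. The same holds if $c$ is a unit. Otherwise $p$
divides $b$, $c$ and $a-1$, which gives at most $|p|^6$ matrices. Negation
handles trace $-2$.
\end{proof}

\section{Small Divisors}\label{small}

We use the textbook convergence theorem for a random walk on a finite group $G$
(see, for example, \cite{SC}). If the support of a probability measure generates
$G$ and lies in no coset of a proper normal subgroup, then its convolution
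powers converge to the uniform measure on $G$.

\begin{lemma}\label{equi}
Fix a nonzero $q\in\Zi$. As $n\to\infty$, the distribution of $g\bmod q$ under
$\PP_n$ tends to the uniform distribution on $\SL(q)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{semigroup}(a), a random word is a product of independent
uniform letters. Since $\Zi/(q)$ is a product of local rings, $\SL(q)$ is
generated by the matrices
$E(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and their
transposes. Hence it is generated by $E(1)$, $E(i)$ and their conjugates by
$J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The three
special letters satisfy
$$s_{12}s_{11}^{-1}=E(1),\qquad s_{11+i}s_{11}^{-1}=E(i),\qquad
E(-11)s_{11}=J,$$
so the image of $S$ generates $\SL(q)$. If that image lies in one coset of a
normal subgroup, the subgroup contains $E(1)$, $E(i)$ and their conjugates, and
so is all of $\SL(q)$.
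\end{proof}

\section{Large Divisors}

\begin{proof}[Proof of Theorem~\ref{tail}]
The bound is trivial for $p=1+i$. No other prime divides both $t-2$ and $t+2$,
so we may assume that $p^2\mid D_g$ is equivalent to
$\tr g\equiv\pm2\bmod p^2$. Choose $k\ge1$ so that $T=L^k$ satisfies
$$|p|^4\le T<L|p|^4.$$

\emph{Case 1: $n\ge2k$.} Let $\mu$ be the distribution on $\SL(p^2)$ of a
random word of length $k$. We have $S^k\subset B_T$ and $|S^k|\ge T^{4-\eta}$.
So Lemma~\ref{pairs}, with $q=p^2$ and $\kappa=\eta$, gives
$$\sum_x\mu(x)^2\ll\frac{T^{8+\eta}|p|^{-12}}{T^{8-2\eta}}
\ll|p|^{12\eta-12}.$$
Split a random word of length $n$ as $g=uvw$, where $u$ and $v$ have length $k$
and $w$ may be empty. The three factors are independent. For any
$y\in\SL(p^2)$ and any value of $w$, the Cauchy--Schwarz inequality gives
$$\PP_n(g\equiv y\bmod p^2\mid w)=\sum_x\mu(x)\,\mu(x^{-1}yw^{-1})
\le\sum_x\mu(x)^2.$$
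Average over $w$ and sum over the matrices $y$ of Lemma~\ref{local}. The result
is
$$\PP_n(p^2\mid D_g)\ll|p|^{12\eta-4}.$$

\emph{Case 2: $n<2k$.} Now $N=L^n$ satisfies $N<T^2\ll|p|^8$. Words are
loxodromic, so their traces differ from $\pm2$. Thus $p^2\mid D_g$ implies
$\tr g=\pm2+p^2m$ with $0<|m|\le4N/|p|^2$, which allows $O(N^2|p|^{-4})$
traces. By \eqref{trace} with $q=1$, each is the trace of $O(N^{2+\eta})$
elements of $S^n\subset B_N$. Hence
$$\PP_n(p^2\mid D_g)\ll\frac{N^2|p|^{-4}\,N^{2+\eta}}{N^{4-\eta}}
=N^{2\eta}|p|^{-4}\ll|p|^{16\eta-4}.$$

Since $\eta\le1/16$, both bounds are $O(|p|^{-3})$.
\end{proof}

\section{The Square-free Sieve}

\begin{proof}[Proof of Theorem~\ref{sieve}]
Letting $n\to\infty$ in Theorem~\ref{tail} and using Lemma~\ref{equi}, we get
$\beta(p)\ll|p|^{-3}$, which is summable. Also $\beta(p)<1$, since
$\left(\begin{smallmatrix}1&-1\\1&0\end{smallmatrix}\right)$ has discriminant
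$-3$, a Gaussian prime. Therefore $\prod_p(1-\beta(p))>0$.

Fix $Z\ge2$. As $\sum_{|p|>Z}|p|^{-3}\ll1/Z$, Theorem~\ref{tail} gives
$$\PP_n(D_g\text{ is square-free})
=\PP_n(p^2\nmid D_g\text{ for all }|p|\le Z)+O(1/Z),$$
uniformly in $n$ and $Z$. Apply Lemma~\ref{equi} with $q=\prod_{|p|\le Z}p^2$.
By the Chinese Remainder Theorem, the probability on the right tends to
$\prod_{|p|\le Z}(1-\beta(p))$ as $n\to\infty$. Now let $Z\to\infty$.
\end{proof}

\section{Final Estimates}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $\epsilon<1$. Put $\eta=\min(\epsilon/3,1/16)$ and take $S$, $L$
and $Y$ from Section~\ref{words}. Let $n$ be large and $N=L^n$. By
Theorem~\ref{sieve}, there are $\gg N^{4-\eta}$ words of length $n$ with
square-free discriminant. Their traces have modulus at most $2N$.

Call $t\in\Zi$ \emph{popular} if $t^2-4$ is square-free and at least
$N^{2-2\eta}$ words of length $n$ have trace $t$. Among the words with
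square-free discriminant, only $O(N^{4-2\eta})$ have an unpopular trace, so
$\gg N^{4-\eta}$ have a popular one. By \eqref{trace} with $q=1$, no trace
occurs more than $O(N^{2+\eta})$ times. Hence the set
$$\mathcal D_n=\{t^2-4:t\text{ is popular}\}$$
has $\gg N^{2-2\eta}$ elements. They are fundamental discriminants of modulus at
most $5N^2$.

Let $D=t^2-4$ with $t$ popular. By Theorem~\ref{semigroup}(b) and
Lemma~\ref{prim}, $D$ is not a square, and every word of trace $t$ gives a
member of $C_D$ contained in $Y$. By Theorem~\ref{semigroup}(c),
$$\#\{\gamma\in C_D:\gamma\subset Y\}\gg N^{2-2\eta}/\log N.$$
On the other hand, Lemma~\ref{class} and $\epsilon\ge3\eta$ give
$$|C_D|^{1-\epsilon}\ll N^{2(1+\eta)(1-\epsilon)}\le N^{2-4\eta}.$$
So there is an $n_0$ such that \eqref{low} holds for every $D$ in
$\mathcal D=\bigcup_{n\ge n_0}\mathcal D_n$.

Finally, given a large $X$, take the largest $n$ with $5L^{2n}<X$. Then
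$N^2\ge X/(5L^2)$, and
$$\#\{D\in\mathcal D:|D|<X\}\ge|\mathcal D_n|\gg X^{1-\eta}\ge X^{1-\epsilon}.$$
This is \eqref{many}.
\end{proof}

\begin{thebibliography}{ELMV09}

\bibitem[BJ97]{BJ}
C.~J. Bishop and P.~W. Jones,
\emph{Hausdorff dimension and Kleinian groups},
Acta Math. \textbf{179} (1997), 1--39.

\bibitem[BK17]{BK}
J.~Bourgain and A.~Kontorovich,
\emph{Beyond expansion II: low-lying fundamental geodesics},
J. Eur. Math. Soc. \textbf{19} (2017), 1331--1359.

\bibitem[Duk88]{Duke}
W.~Duke,
\emph{Hyperbolic distribution problems and half-integral weight Maass forms},
Invent. Math. \textbf{92} (1988), 73--90.

\bibitem[ELMV09]{ELMV}
M.~Einsiedler, E.~Lindenstrauss, Ph.~Michel and A.~Venkatesh,
\emph{Distribution of periodic torus orbits on homogeneous spaces},
Duke Math. J. \textbf{148} (2009), 119--174.

\bibitem[Gam02]{Gam}
A.~Gamburd,
\emph{On the spectral gap for infinite index ``congruence'' subgroups of
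$\SL(\mathbb Z)$},
Israel J. Math. \textbf{127} (2002), 157--200.

\bibitem[Mau24]{Mau}
F.~Maucourant,
\emph{Size of discriminants of periodic geodesics of the modular surface},
arXiv:2403.13383.

\bibitem[McK19]{McK}
K.~McKeon,
\emph{Low-lying geodesics in an arithmetic hyperbolic three-manifold},
arXiv:1907.03350.

\bibitem[SC04]{SC}
L.~Saloff-Coste,
\emph{Random walks on finite groups},
in: Probability on Discrete Structures, Encyclopaedia Math. Sci. \textbf{110},
Springer, 2004, 263--346.

\bibitem[SX91]{SX}
P.~Sarnak and X.~Xue,
\emph{Bounds for multiplicities of automorphic representations},
Duke Math. J. \textbf{64} (1991), 207--227.

\end{thebibliography}

\end{document}
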